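\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\la}{\lessapprox}
\newcommand{\p}{\partial}

\begin{document}
\begin{center}
{\Large\bf Well-posedness in $H^s$, $s>5/9$, and generic well-posedness in the energy space for the generalized Benjamin-Ono equation on the circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small We show that the generalized Benjamin-Ono equation with any polynomial nonlinearity is unconditionally well-posed in $H^s(\T)$ for $s>5/9$. The result is global in time for defocusing equations and for small data. In the energy space $H^{1/2}(\T)$ we obtain existence for all data, and uniqueness and continuous dependence on a dense $G_\delta$ set. The flow is Lipschitz for the $H^{-1/2}$ distance on bounded sets of $H^s$ when $s>5/9$. For nonlinearities of degree at least four, this property fails when $1/2\le s<(\sqrt{13}-2)/3$.}

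\section{Introduction, main results and notations}
\subsection{Introduction and main results}
This paper is concerned with real-valued solutions of
$$
\p_tu+\Hi\p_x^2u=\p_xf(u),\qquad u(0)=u_0,\qquad x\in\T=\R/2\pi\Z. \leqno{\rm (GBO)}
$$
The Hilbert transform $\Hi$ has symbol $-i\,{\rm sgn}\,\xi$, and $f$ is a real polynomial. The model nonlinearities are $\p_xf(u)=\pm u^k\p_xu$. Smooth solutions conserve
$$
\int u\,dx,\qquad \int u^2dx,\qquad E(u)=\int\Bigl(\frac12|D_x^{1/2}u|^2-F(u)\Bigr)dx,
$$
where $F'=f$ and $F(0)=0$. We call the equation \emph{defocusing} if $F$ is bounded above, as for $-u^k\p_xu$ with $k$ even.

Well-posedness in $H^s(\T)$ for $s>3/2$ is classical \cite{ABFS}. Molinet and Ribaud \cite{MR} reached $H^1(\T)$ for every $k$ by adapting the gauge transform of Tao \cite{Tao}. For $k=1$ the result was extended to $L^2(\T)$ in \cite{M} and to the sharp range $s>-1/2$ in \cite{GKT}. For $k=2$, well-posedness holds in the energy space $H^{1/2}(\T)$ \cite{GLM}, and unconditional uniqueness holds for $s>1/2$ \cite{Ki}.

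Less is known for $k\ge3$. Kim and Schippa \cite{KS} proved local well-posedness for $s\ge3/4$ and local existence for $s>1/2$. They also obtained global existence for small data when $k=3$. Molinet and Tanaka \cite{MT1,MT2} proved unconditional well-posedness for $s\ge3/4$. To our knowledge, $3/4$ is the best known exponent for uniqueness, and for $k\ge4$ global existence was open even for smooth defocusing solutions.

A \emph{solution} on $[0,T]$ will mean any real $u\in L^\infty([0,T];H^{1/2}(\T))$ that satisfies (GBO) in the sense of distributions. Such a function is weakly continuous in time and has constant mean value.

\begin{theorem}\label{t1}
Let $s>5/9$. For every $u_0\in H^s(\T)$ there exist $T=T(\|u_0\|_{H^{1/2}})>0$ and a solution $u\in C([0,T];H^s)$ of (GBO). It is the only solution in $L^\infty([0,T];H^{1/2})$. The flow map is continuous from $H^s$ to $C([0,T];H^s)$, and for data in a bounded subset of $H^s$,
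\begin{equation}\label{lip}
\|u(t)-v(t)\|_{H^{-1/2}}\le C\|u(0)-v(0)\|_{H^{-1/2}},\qquad 0\le t\le T .
\end{equation}
If the equation is defocusing, or if $\|u_0\|_{H^{1/2}}$ is small, then $T$ can be taken arbitrarily large.
\end{theorem}

The natural goal is well-posedness in the energy space. We obtain it for generic data.

\begin{theorem}\label{t2}
(i) For every $u_0\in H^{1/2}(\T)$ there is a solution in $C([0,T];H^{1/2})$ that conserves the three quantities above. Here $T$ is as in Theorem \ref{t1}, so it is arbitrary in the defocusing and small data cases.

(ii) There is a dense $G_\delta$ subset $\mathcal G$ of $H^{1/2}(\T)$, containing $H^s(\T)$ for all $s>5/9$, with the following properties. For $u_0\in\mathcal G$ and any $T>0$, at most one solution on $[0,T]$ emanates from $u_0$. If solutions $u^n$ are bounded in $L^\infty([0,T];H^{1/2})$ and $u^n(0)\to u_0$ in $H^{1/2}$, then $u^n$ converges in $C([0,T];H^{1/2})$ to a solution emanating from $u_0$.
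\end{theorem}

Uniqueness in \cite{KS,MT1,MT2} and in Theorem \ref{t1} comes from a Lipschitz bound in a weaker norm. Our last result shows that the bound \eqref{lip} is false in the energy space, and even somewhat above it.

\begin{theorem}\label{t3}
Let $\deg f\ge4$ and $1/2\le s<s_*=(\sqrt{13}-2)/3$. For all $r,T,C>0$, the inequality \eqref{lip} fails for some pair of smooth solutions with the same mean value and with $\|u(0)\|_{H^s},\|v(0)\|_{H^s}<r$.
\end{theorem}

\begin{rem}
For $k\ge3$, the threshold for \eqref{lip} thus lies between $s_*=0.535\ldots$ and $5/9=0.555\ldots$. We do not settle uniqueness for \emph{every} datum in $H^s$ when $1/2\le s\le5/9$. Theorem \ref{t3} does not exclude continuity of the flow in that range.
\end{rem}

The exponent $3/4$ comes from Strichartz estimates on time intervals of length $N^{-1}$ at frequency $N$, an idea of Koch and Tzvetkov \cite{KT}. We lengthen these intervals to almost $N^{-(4/3-2s)}$ when $s<2/3$. To do so we apply the gauge transform only to the part of $f'(u)$ that varies slowly in time. This avoids the bad terms in the time derivative of the gauge that were pointed out in \cite{KS}.

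We also use several known ideas. Normal forms and a gauge were combined in \cite{IT}. Unconditional estimates through time oscillations appear in \cite{BIT,MV,MT1}. The cancellation of four-wave resonances in energy estimates is used in \cite{S,KS}. The Baire argument is classical, and phase decoherence of concentrated states goes back to \cite{BGT}.

\subsection{Notations}
In Sections 2--4, $K,L,M,N,N_j\ge1$ are dyadic numbers. We write $1=P_0+\sum_NP_N$. Here $P_0$ is the mean value and $P_N$ has a smooth even symbol $\phi_N=\phi(\cdot/N)$ supported in $N/2\le|\xi|\le2N$. We set $u_N=P_Nu$, and $P_\pm$ are the projections on positive and negative frequencies. Let
$$
\omega(\xi)=\xi|\xi|,\qquad \Lc=\p_t+\Hi\p_x^2 .
$$
On positive frequencies $\Lc=\p_t-i\p_x^2$. Unless stated otherwise, time ranges over an interval $I$ with $|I|\le1$. We write $L^pL^q=L^p(I;L^q(\T))$ and, for space-time functions, $L^p=L^pL^p$.

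Implicit constants may depend on $f$, on the exponents, and on the $L^\infty H^s$ norms of the solutions considered. The notation $X\la Y$ means that $X\le C_\varepsilon\bar N^\varepsilon Y$ for every $\varepsilon>0$, where $\bar N$ is the largest frequency parameter in the estimate. For example, let $g$ be a polynomial in functions of $L^\infty H^s$, $s\ge1/2$. Bernstein's inequality and a dyadic expansion give $\|g_N\|_{L^\infty L^2}\la N^{-s}$.

A symbol $\mu(\xi_1,\dots,\xi_p)$, or the associated multilinear operator, has \emph{size} $A$ if $\mu=\int e^{iy\cdot\xi}d\nu(y)$ on the frequencies considered, with $|\nu|(\R^p)\lesssim A$. Such an operator satisfies H\"older's inequality with constant $O(A)$. Sizes multiply, and linear substitutions of the variables do not increase them. A symbol with $|\p^\gamma\mu|\lesssim A\prod|\xi_j|^{-\gamma_j}$ near a product of dyadic intervals has size $A$ there.

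A real function $Z$ of mean zero is of \emph{type $(\sigma,\rho)$ with constant $A$} if, for all $N$,
\begin{equation}\label{type}
\|Z_N\|_{L^\infty L^2}+N^{-1}\|\Lc Z_N\|_{L^\infty L^2}+N^{-\rho/8}\|Z_N\|_{L^4}+N^{-\rho/6}\|Z_N\|_{L^6}\la AN^{-\sigma}.
\end{equation}
We omit $A$ when $A\lesssim1$. A \emph{coefficient of type $(s,\rho)$} is a real polynomial, with bounded constant coefficients, in finitely many functions of type $(s,\rho)$. In this context we always assume $1/2\le s\le3/4$ and $0<\rho\le1$, and we put
$$
\alpha=s-\rho/8,\qquad \beta=s-\rho/6\ge1/3 .
$$

\section{Linear estimates}
For an interval $J$ with $|J|\le1$, Bourgain's estimates \cite{Bo} give
\begin{equation}\label{bo}
\|e^{it\p_x^2}\varphi\|_{L^4(J\times\T)}\lesssim|J|^{1/8}\|\varphi\|_{L^2},\qquad
\|e^{it\p_x^2}P_{\le N}\varphi\|_{L^6(J\times\T)}\la\|\varphi\|_{L^2}.
\end{equation}
The factor $|J|^{1/8}$ comes from $X^{0,3/8}\subset L^4$; see \cite[Lemma 2.1]{MR}.

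\begin{lem}\label{lin}
Let $R\ge1$ and $w_t-iw_{xx}=G_1+G_2$, with
$$
\|w\|_{L^\infty L^2}\le1,\quad\|w_x\|_{L^\infty L^2}\le N^2,\quad\|G_1\|_{L^1L^2}\le R,\quad\|G_2\|_{L^{4/3}}\le R^{7/8}.
$$
Then $\|w\|_{L^4}\lesssim R^{1/8}$ and $\|w\|_{L^6}\la R^{1/6}$.
\end{lem}
\begin{proof}
Split $I$ into $O(R)$ intervals $J$ with $|J|\le1/R$, $\|G_1\|_{L^1_JL^2}\le1$ and $\|G_2\|_{L^{4/3}(J\times\T)}\le R^{1/8}$. On each $J$ use Duhamel's formula, \eqref{bo}, the dual of the first estimate in \eqref{bo}, and the Christ--Kiselev lemma \cite{CK}. They give
$$
\|w\|_{L^4(J\times\T)}\lesssim R^{-1/8},\qquad \|P_{\le N^3}w\|_{L^6(J\times\T)}\la1 .
$$
Sum the fourth and sixth powers over $J$. Finally, $\|P_{>N^3}w\|_{L^6}\lesssim1$ by Sobolev's inequality.
\end{proof}

\begin{lem}\label{nf}
Let $\Bc$ be a bilinear operator of size $A$ acting on functions $g,h$ of frequencies $\sim L$ and $\sim M$. Put $\lambda=\max(L,M,N)\min(L,M,N)$. There is a bilinear operator $\Bc^\sharp$ of size $A/\lambda$, whose symbol is supported where that of $P_N\Bc$ is, such that
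$$
P_N\Bc(g,h)=\Lc\Bc^\sharp(g,h)-\Bc^\sharp(\Lc g,h)-\Bc^\sharp(g,\Lc h).
$$
\end{lem}
\begin{proof}
Divide the symbol of $P_N\Bc$ by $i(\omega(\xi_1+\xi_2)-\omega(\xi_1)-\omega(\xi_2))$. Once the signs of $\xi_1,\xi_2,\xi_1+\xi_2$ are fixed, this quantity is $\pm2i$ times the product of the two smaller of their moduli. Its inverse therefore has size $1/\lambda$.
\end{proof}

\section{Gauge transform and nonlinear estimates}
\subsection{Decomposition of the coefficient}
\begin{lem}\label{dec}
Let $b$ be a coefficient of type $(s,\rho)$. All the functions below can be taken real and of frequency $\sim L$.

(i) For $\lambda\ge1$ we can write $b_L=b'+b''$ with
$$
\|b'\|_{L^\infty L^2}\la L^{-s},\qquad \|b''\|_{L^2}+\lambda^{-1}\|\Lc b'\|_{L^2}\la\lambda^{-\alpha}.
$$

(ii) For $L\ll N$ we can write $b_L=b_L'+b_L''$ with $\|b'_L\|_{L^\infty}\la1$, in such a way that each of $Nb_L''$ and $L^{-1}\Lc b_L'$ is a sum $V_1+V_2$ with
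$$
\|V_1\|_{L^2}\la N^{\rho/4},\qquad\|V_2\|_{L^1L^\infty}\la1+N^{1-3\beta/2}.
$$
\end{lem}
\begin{proof}
Expand $b$ into products $\Pi=u_1\cdots u_p$. Each $u_j$ is a dyadic piece, of frequency $N_j$, of a function of type $(s,\rho)$, and $N_1\ge\dots\ge N_p$. Set $N_j=1$ for $j>p$. Since $\|u_j\|_{L^\infty}\la1$, we have
\begin{equation}\label{p1}
\|\Pi\|_{L^\infty L^2}\la N_1^{-s},\qquad\|\Pi\|_{L^2}\la\min\bigl((N_1N_2)^{-\alpha},(N_1N_2N_3)^{-\beta}\bigr).
\end{equation}
Write $\Pi_j=\prod_{i\ne j}u_i$. Then
\begin{equation}\label{p2}
\Lc\Pi=\sum_j\Pi_j\Lc u_j+\Hi\p_x^2\Pi-\sum_j\Pi_j\Hi\p_x^2u_j .
\end{equation}
The first sum is $\la N_1^{1-s}$ in $L^2$. The rest is a multilinear operator of size $N_1N_2$. This is clear if $N_2\sim N_1$. If $N_2\ll N_1$, split $u_1=P_+u_1+P_-u_1$; by Leibniz's rule the terms with two derivatives on $u_1$ cancel. Hence
\begin{equation}\label{p3}
\|\Lc\Pi\|_{L^2}\la(N_1N_2)^{1-\alpha}.
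\end{equation}
Only products with $N_1\gtrsim L$ contribute to $b_L$. Putting those with $N_1N_2\le\lambda$ in $b'$ proves (i).

When $N_1\gg L$, so that $N_2\sim N_1$, we claim that
\begin{equation}\label{p4}
\|\Lc P_L\Pi\|_{L^2}\la L^{1/2}+LN_1^{1-2\alpha}+(N_1N_3)^{1-3\beta/2}.
\end{equation}
The first sum in \eqref{p2} is $\la N_1^{1-2s}\le1$ in $L^\infty L^1$, and so contributes $L^{1/2}$ by Bernstein's inequality. The middle term contributes $L^2N_1^{-2\alpha}$. The terms of the last sum with $j\ge3$ are bounded by
$$
N_1N_3(N_1^2N_3)^{-\beta}\le(N_1N_3)^{1-3\beta/2}.
$$
The same holds for $j=1,2$ if $N_3\sim N_1$. If $N_3\ll N_1$, only opposite signs of the first two frequencies contribute. For $u_1$ of positive and $u_2$ of negative frequency,
$$
u_2\Hi\p_x^2u_1+u_1\Hi\p_x^2u_2=-i\p_xJ,\qquad J=u_2\p_xu_1-u_1\p_xu_2 .
$$
With $g=u_3\cdots u_p$, write $g\p_xJ=\p_x(gJ)-g_xJ$. After applying $P_L$, these two terms are bounded by the last two terms of \eqref{p4}. This proves the claim.

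For (ii), put in $b_L'$ the products with $N_1<N$ and $N_1N_3<NL$. Note that $1-2\alpha\le\rho/4$. The terms of $Nb_L''$ with $N_1\ge N$ are $\la N^{1-2\alpha}$ in $L^2$, and go into $V_1$. Its other terms have $N_1N_2N_3\gtrsim(NL)^{3/2}$. By \eqref{p1}, their $L^2L^\infty$ norm is
$$
\la L^{1/2}N(NL)^{-3\beta/2}\le N^{1-3\beta/2}.
$$
For $L^{-1}\Lc b_L'$, use \eqref{p3} if $N_1\lesssim L$ and \eqref{p4} otherwise. Every contribution is $\la N^{\rho/4}$ in $L^2$, except that of the last term of \eqref{p4}. That one is $\la L^{-1/2}(1+(NL)^{1-3\beta/2})$ in $L^2L^\infty$, and goes into $V_2$.
\end{proof}

\subsection{The gauge transformation}
\begin{pro}\label{gauge}
Let $b$ be a coefficient of type $(s,\rho)$. Let $Z$ be of type $(\sigma,\rho)$ with constant $A$, where $1/2\le\sigma\le s$. Suppose that, for a given $N$,
$$
\Lc Z_N=P_N(bZ_x)+e,\qquad\|e\|_{L^\infty L^2}\la AN^{-\sigma}.
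$$
Assume either that $Z$ has frequencies $\lesssim N^2$, or that $s+\sigma>1+\rho/4$. Then
$$
N^{-\rho'/8}\|Z_N\|_{L^4}+N^{-\rho'/6}\|Z_N\|_{L^6}\la AN^{-\sigma},\qquad
\rho'=\max\Bigl(\frac{5\rho}7,\ 1-\frac{3s}2+\frac\rho4\Bigr).
$$
\end{pro}
\begin{proof}
We may take $A=1$ and $N$ large. Since $P_0b$ is bounded, the translation $x\mapsto x-\int^tP_0b$ preserves all types. It replaces $b$ by $b-P_0b=\sum b_L$ in the equation. Set $v=P_+Z_N$ and $R=N^{\rho'}$, so that
$$
R^{7/8}\ge N^{5\rho/8},\qquad R\gtrsim1+N^{1-3\beta/2}.
$$
Call a function \emph{admissible} if it equals $\Lc Y+G_1+G_2$, where $Y$ has positive frequencies $\sim N$ and
$$
N\|Y\|_{L^\infty L^2}+R^{-1}\|G_1\|_{L^1L^2}+R^{-7/8}\|G_2\|_{L^{4/3}}\la N^{-\sigma}.
$$
For $L\ll N$ we use the decomposition of Lemma \ref{dec}(ii). There are three kinds of admissible terms.

(a) Let $L\ll N\sim M$. An operator of size $1$ applied to $(Nb_L'',Z_M)$ or to $(L^{-1}\Lc b_L',Z_M)$ gives an admissible term. Indeed $V_2$ contributes to $G_1$, and $V_1$ contributes to $G_2$ because $\|V_1\|_{L^2}\|Z_M\|_{L^4}\la N^{3\rho/8-\sigma}$.

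(b) Let $L\ll N\sim M$, and let $\Bc$ have size $L$ and positive output frequencies. Then $\Bc(b_L',Z_M)$ is admissible. Indeed $\Bc^\sharp$ in Lemma \ref{nf} has size $1/N$. We take $Y=\Bc^\sharp(b_L',Z_M)$ and put $\Bc^\sharp(b_L',\Lc Z_M)$ in $G_1$. The term $\Bc^\sharp(\Lc b_L',Z_M)$ falls under (a).

(c) The sum of the terms $P_+P_N(b_L\p_xZ_M)$ with $L\gtrsim N$ is admissible. Here either $L\sim N\gtrsim M$ or $L\sim M\gg N$, so $\lambda\sim MN$ in Lemma \ref{nf}. Decompose $b_L$ by Lemma \ref{dec}(i) with this $\lambda$, and apply Lemma \ref{nf} to the part containing $b'$. Again $\Bc^\sharp$ has size $1/N$. The terms containing $b''$ or $\Lc b'$ have $L^{4/3}$ norm
$$
\la M(MN)^{-\alpha}M^{-\sigma+\rho/8}=N^{-\alpha}M^{1-s-\sigma+\rho/4}.
$$
We have $s+\sigma\ge1$. Under either hypothesis, the sum over $M$ is therefore $\la N^{-\alpha+\rho/2}\le N^{5\rho/8-\sigma}$. It remains to bound $N\Bc^\sharp(b',Z_M)$ and $\Bc^\sharp(b',\Lc Z_M)$ in $L^\infty L^2$. If $M\lesssim N$, both are $\la N^{-s}$, by placing the second argument in $L^\infty$. If $M\gg N$, Bernstein's inequality from $L^1$ to $L^2$ bounds both by $N^{1/2-s-\sigma}(M/N)^{1-s-\sigma}$. In each case the sum is $\la N^{-\sigma}$.

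For $L\ll N$ we have
$$
P_+P_N(b_LZ_x)=b_L'v_x+[P_+P_N,b_L']Z_x+P_+P_N(b_L''Z_x),
$$
and the commutator term has size $L$. Thus $\Lc v-\tilde bv_x$ is admissible, where $\tilde b=\sum_{L\ll N}b_L'$. Define the real phase $\theta=-\frac12\p_x^{-1}\tilde b$. Then
$$
(\p_t-i\p_x^2)e^{i\theta}=e^{i\theta}(\p_t-i\p_x^2+\mathcal P),
$$
where
$$
\mathcal P=-\tilde b\,\p_x-\tfrac i2\p_x^{-1}\Lc\tilde b+\tfrac i2\Hi\tilde b_x-\tfrac12\tilde b_x+\tfrac i4\tilde b^2 .
$$
By (a), (b) and $\|\tilde b\|_{L^\infty}\la1$, the function $\Lc v+\mathcal Pv$ is admissible. Write it as $\Lc Y+G_1+G_2$. The gauge transform $w=e^{i\theta}(v-Y)$ then solves
$$
w_t-iw_{xx}=e^{i\theta}(G_1+G_2-\mathcal PY).
$$
By Lemma \ref{dec}(ii), the zeroth order coefficient of $\mathcal P$ is $\la N$ in $L^1L^\infty$. Hence $\|\mathcal PY\|_{L^1L^2}\la N^{-\sigma}$, and Lemma \ref{lin} applies to a multiple of $w$. Finally $|v|\le|w|+|Y|$, and $\|Y\|_{L^6}\la N^{-\sigma}$ by Bernstein's inequality.
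\end{proof}

\subsection{Nonlinear estimates on $u$}
\begin{pro}\label{stri}
Let $1/2\le s\le3/4$ and let $u\in L^\infty H^s$ be a solution. Then $u-P_0u$ is of type $(s,\rho)$ whenever $\max(0,\frac43-2s)<\rho\le1$.
\end{pro}
\begin{proof}
Replacing $f$ by $f(P_0u+\cdot)$, we assume $P_0u=0$. The equation gives $\|\Lc u_N\|_{L^\infty L^2}\la N^{1-s}$. By Lemma \ref{lin} with $R=N$, $u$ is of type $(s,1)$.

Suppose that $u$ is of type $(s,\rho)$. For $N$ large, set $Z=P_{\le N^2}u$. Then $Z_N=u_N$ and
$$
\Lc Z_N=P_N(f'(Z)Z_x)+\p_xP_N\bigl((u-Z)g\bigr),
$$
where $g$ is a polynomial in $u$ and $Z$. Only frequencies $\gtrsim N^2$ of $g$ contribute. By Bernstein's inequality, the last term is $\la N^{3/2}N^{-4s}\le N^{-s}$ in $L^\infty L^2$. Proposition \ref{gauge} shows that $u$ is of type $(s,\rho')$. The iterates of $\rho\mapsto\rho'$, starting from $1$, decrease to $\max(0,\frac43-2s)$. So finitely many steps suffice.
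\end{proof}

\begin{pro}\label{en}
Let $1/2\le s\le3/4$ and let $u\in L^\infty H^s$ be a solution. Then
$$
\bigl|\,\|u_N(t)\|_{L^2}^2-\|u_N(t')\|_{L^2}^2\bigr|\lesssim N^{-2s-1/100},\qquad t,t'\in I .
$$
\end{pro}
\begin{proof}
We again assume that $P_0u=0$ and that $N$ is large. By Proposition \ref{stri}, $u$ is of type $(s,2/5)$. Thus $\alpha=s-1/20$ and $\beta\ge13/30$, and Bernstein's inequality gives
\begin{equation}\label{l4}
\|u_M\|_{L^4L^\infty}\la M^{-1/5}.
\end{equation}
Let $a(\xi)=\xi\phi_N(\xi)^2$, so that $a^{(j)}$ has size $N^{1-j}$. Denote by $\Lambda[\mu]$ the $p$-linear form with symbol $\mu$ on $\xi_1+\dots+\xi_p=0$. Put $a_p=\sum a(\xi_j)$ and $\Omega_p=\sum\omega(\xi_j)$. After symmetrization,
$$
\frac d{dt}\|u_N\|_{L^2}^2=2\int P_N^2u\;\p_xf(u)
$$
is a linear combination of the forms $\Lambda[a_p](u,\dots,u)$ with $p\ge3$. Expand them in dyadic pieces with $N_1\ge\dots\ge N_p$. A nonzero term has $N_1\sim N_2$ and $N_j\sim N$ for some $j$. Fix $K\sim N^{2/5}$. We estimate the time integrals in three cases.

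\smallskip\noindent{\bf Case 1: $N_1>N^2$.}
The symbol has size $N$. Place the first two factors in $L^\infty L^2$, and use \eqref{l4} for a factor of frequency $\sim N$. This gives $N^{4/5}N_1^{-2s}$, whose sum is $\la N^{-2s-1/5}$.

\smallskip\noindent{\bf Case 2: $N_1\le N^2$ and $N_3>K$.}
Fix the signs of all the frequencies. We claim that
\begin{equation}\label{div}
a_p=q\,\Omega_p+r,
\end{equation}
where $q$ has size $1/N$, $r$ has size $N_1N_5/N$, and $r=0$ if $p\le4$.

The symbol $\Delta(x;y,z)=\int_0^1\!\int_0^1a''(x+t_1y+t_2z)\,dt_1dt_2$ has size $1/N$. Let $p=4$. If the frequencies are $x,y,-z,-w$ with $x,y,z,w>0$, then
$$
a_4=(z-x)(w-x)\Delta(x;z-x,w-x),\qquad\Omega_4=2(z-x)(w-x).
$$
Otherwise they are, up to a global sign, $x,y,z>0$ and $-(x+y+z)$. Then
$$
a_4=-xy\Delta(0;x,y)-(x+y)z\Delta(0;x+y,z),\qquad\Omega_4=-2\bigl(xy+(x+y)z\bigr).
$$
The quotient $xy/(xy+(x+y)z)$ has size $1$ on dyadic boxes. So \eqref{div} holds for $p=4$, and taking $z=0$ gives it for $p=3$.

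Let $p\ge5$. If $N_5\sim N_1$, take $q=0$. If $N_5\ll N_1$, take the symbol $q$ found above for the four frequencies $\xi_1+\xi_5+\dots+\xi_p,\ \xi_2,\xi_3,\xi_4$. The corresponding $a_4$ and $\Omega_4$ differ from $a_p$ and $\Omega_p$ by symbols of sizes $N_5$ and $N_1N_5$. This proves \eqref{div}.

For the term with $r$, use H\"older's inequality in $L^4\times L^4\times L^6\times L^6\times L^6$. It gives
$$
N^{-1}N_1N_5\,N_1^{-2\alpha}(N_3N_4N_5)^{-\beta}\lesssim N^{-2s}N_1^{1/10}N_3^{-3/10}.
$$
If $N_1\sim N$, this is $\lesssim N^{-2s-1/50}$, since $N_3>K$. If $N_1\gg N$, then $N_3\gtrsim N$, and it is $\lesssim N^{-2s-1/10}$.

For the term with $q$, use
$$
i\Lambda[q\Omega_p](v_1,\dots,v_p)=-\frac d{dt}\Lambda[q](v_1,\dots,v_p)+\sum_j\Lambda[q](v_1,\dots,\Lc v_j,\dots,v_p).
$$
The boundary terms are $\la N^{-1-2s}$. In the $j$-th term of the sum, place $\Lc v_j$ and one of $v_1,v_2$ in $L^\infty L^2$. Apply \eqref{l4} to another of the first three factors. The result is $\la N^{-1}N_1^{1-2s}K^{-1/5}\lesssim N^{-2s-2/25}$.

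\smallskip\noindent{\bf Case 3: $N_3\le K$.}
Let $U=P_{\le K}u$, $h=u-U$ and $b=f'(U)$. The terms of this case are those of degree at most two in $h$. They add up to $\mathcal I=2\int P_N^2h\,\p_x(bh)$. We have
$$
\|b\|_{L^\infty}\la1,\qquad\|b_x\|_{L^\infty}\la K,\qquad\|b_t\|_{L^\infty}\la K^2 .
$$
Let $v=Pu$, where $P$ is a smooth cutoff to positive frequencies $\sim N$ that equals $1$ on $[N/4,4N]$. For $\xi_1,-\xi_2\sim N$ positive,
$$
a(\xi_1)+a(\xi_2)=\bigl(\omega(\xi_1)+\omega(\xi_2)\bigr)q,\qquad
q=\frac1{\xi_1-\xi_2}\int_0^1a'\bigl(\tau\xi_1-(1-\tau)\xi_2\bigr)d\tau .
$$
After a smooth cutoff, $q$ defines a bilinear operator $Q$ whose kernel satisfies $\int(1+N|y|)\,d|\nu|\lesssim1/N$. Moreover
$$
\mathcal I=2\int b\,\bigl[\p_tQ(v,\bar v)-Q(\Lc v,\bar v)-Q(v,\Lc\bar v)\bigr]dx .
$$
After an integration by parts in time, the first term contributes $\la K^2N^{-1-2s}$.

Next, $\Lc v=P\p_x(bh+h^2g)$, where $g$ is a polynomial in $U$ and $h$. The difference $P\p_x(bh)-bv_x$ is $\la KN^{-s}$ in $L^\infty L^2$. Every dyadic term of $P(h^2g)$ has one factor of frequency $\gtrsim N$ and another of frequency $>K$. So \eqref{l4} gives
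$$
\|\Lc v-bv_x\|_{L^1L^2}\la N^{1-s}K^{-1/5}.
$$
This error contributes $\la N^{-2s}K^{-1/5}$. Finally, by the kernel bound,
$$
Q(bv_x,\bar v)+Q(v,b\bar v_x)=b\,\p_xQ(v,\bar v)
$$
up to an error $\la KN^{-1-2s}$ in $L^\infty L^1$. An integration by parts in $x$ gives the same bound for $\int b^2\p_xQ(v,\bar v)$. Thus Case 3 contributes $\la N^{-2s-2/25}$.
\end{proof}

\section{Well-posedness for (GBO)}
We use the following case of \cite[Theorem 1.1]{MT1}. For $s\ge3/4$, (GBO) is unconditionally locally well-posed in $H^s(\T)$, with a time of existence bounded below in terms of $\|u_0\|_{H^{3/4}}$. In particular, a smooth solution persists as long as its $H^{3/4}$ norm stays bounded.

\subsection{Existence}
Let $u$ be a solution on $[0,T]$ with $\|u\|_{L^\infty H^s}\le r$, where $1/2\le s\le3/4$. Apply Proposition \ref{en} on successive unit intervals. For $\sigma\le s+1/400$ we obtain
\begin{equation}\label{tail}
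\sum_{N>N_0}N^{2\sigma}\|u_N(t)\|_{L^2}^2\le\sum_{N>N_0}N^{2\sigma}\|u_N(0)\|_{L^2}^2+C(r,T)N_0^{-1/200}.
\end{equation}
Also, each $u_N$ is Lipschitz in time, by the equation. There are two consequences.

\smallskip\noindent{\bf (A)} Every such solution belongs to $C([0,T];H^s)$. Suppose that a sequence of solutions is bounded in $L^\infty H^s$ and that the data converge in $H^s$. Then a subsequence converges in $C([0,T];H^s)$ to a solution. This follows from \eqref{tail} with $\sigma=s$ and the Arzel\`a--Ascoli theorem.

\smallskip\noindent{\bf (B)} If a solution has $u(0)\in H^s$ with $s\le3/4$, then $\|u\|_{L^\infty H^s}$ is bounded in terms of $T$, $\|u\|_{L^\infty H^{1/2}}$ and $\|u(0)\|_{H^s}$. This follows from finitely many applications of \eqref{tail}.

\smallskip
Equip $H^{1/2}$ with the norm given by $|P_0u|^2+\sum N\|u_N\|_{L^2}^2$. Let $u_0$ be smooth with norm at most $r/2$. Suppose that the norm of the smooth solution stays below $r$ on $[0,T]$, with $T\le1$. Then \eqref{tail} and the equation give
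$$
\|u(t)\|_{H^{1/2}}^2\le r^2/4+C(r)\bigl(N_0^{-1/200}+TN_0^{C}\bigr).
$$
Choose $N_0$ and then $T=T(r)$ so that the right side is at most $r^2/2$. By continuity and (B), the smooth solution exists on $[0,T(r)]$ and its norm stays below $r$.

In the defocusing case the conservation laws bound the $H^{1/2}$ norm for all times. The same is true for small data, by Sobolev's inequality and continuity. In both cases $T$ is arbitrary, by (B).

Now approximate $u_0\in H^s$, $1/2\le s\le3/4$, by smooth data. By (A) and (B) we obtain a solution in $C([0,T];H^s)$. The convergence is strong, so the conservation laws pass to the limit. This proves Theorem \ref{t2}(i).

\subsection{Uniqueness, continuity and regularity of the flow map}
\begin{pro}\label{diff}
If $s>5/9$, any two solutions $u,v\in L^\infty H^s$ satisfy \eqref{lip}.
\end{pro}
\begin{proof}
We may assume $s\le3/4$. Since $s>5/9$, we can choose $\rho$ with
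$$
\max(0,\tfrac43-2s)<\rho<4s-2 .
$$
The difference $z=u-v$ solves $\Lc z=\p_x(bz)$ with $b=\int_0^1f'(v+\tau z)\,d\tau$. By Proposition \ref{stri}, $b$ is a coefficient of type $(s,\rho)$.

Let $A=\|z\|_{L^\infty H^{-1/2}}$ and $Z=\p_x^{-1}(z-P_0z)$. Then
$$
\Lc Z_N=P_N(bz)=P_N(bZ_x)+(P_0z)\,b_N .
$$
Multiplication by $b\in H^s$ is bounded on $H^{-1/2}$. So the first two terms of \eqref{type} are $\lesssim AN^{-1/2}$. Set
$$
A'=\sup_NN^{1/2}\bigl(N^{-\rho/8}\|Z_N\|_{L^4}+N^{-\rho/6}\|Z_N\|_{L^6}\bigr),
$$
which is finite because $Z\in L^\infty H^{s+1}$. Proposition \ref{gauge} applies with $\sigma=1/2$ and constant $A+A'$, since $s+1/2>1+\rho/4$. As $\rho'<\rho$, the terms in this supremum with $N$ large are at most $(A+A')/2$. The others are $\lesssim A$ by Bernstein's inequality. Hence $A'\lesssim A$, that is,
$$
\|z_M\|_{L^4}\lesssim AM^{1/2+\rho/8}.
$$

Write $z^+=P_+z$. The mean of $z$ is constant, and
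$$
\frac12\frac d{dt}\|z\|_{\dot H^{-1/2}}^2=\int bz\,\Hi z=(P_0z)\int b\,\Hi z+2\,{\rm Im}\int b\,(z^+)^2 .
$$
The first term on the right is $O(A^2)$. The second is a sum of terms $\int b_Lz_M^+z_{M'}^+$ with $L\sim M\ge M'$. Decompose $b_L$ by Lemma \ref{dec}(i) with $\lambda=MM'$. In the part containing $b'$, apply Lemma \ref{nf} to $z_M^+z_{M'}^+$ and move $\Lc$ onto $b'$ by integration by parts.

After integration in time, the terms with $b''$ or $\Lc b'$ are
$$
\la\lambda^{-\alpha}\|z_M\|_{L^4}\|z_{M'}\|_{L^4}\lesssim A^2\lambda^{1/2-s+\rho/4}.
$$
For the boundary terms and the terms with $\Lc z$, place the factor of frequency $M'$ in $L^\infty$. They are
$$
\la A^2\lambda^{-1}M^{-s}M^{3/2}M'=A^2M^{1/2-s}.
$$
Since $\rho<4s-2$, each dyadic term is $\lesssim A^2M^{-\delta}$ for some $\delta>0$. It is also trivially $\lesssim A^2|I|M^C$. Summing the smaller of the two bounds gives, for $I=[t_0,t_1]$ and some $\delta'>0$,
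$$
A^2\lesssim\|z(t_0)\|_{H^{-1/2}}^2+|I|^{\delta'}A^2 .
$$
We conclude by iterating over short intervals.
\end{proof}

By (B), every solution with datum in $H^s$, $5/9<s\le3/4$, lies in $L^\infty H^s$. So Proposition \ref{diff} gives uniqueness in $L^\infty H^{1/2}$, as well as \eqref{lip}. Uniqueness, (A) and (B) give the continuity of the flow map. For $s>3/4$, combine the $H^{3/4}$ bound from (B) with the result of \cite{MT1} quoted above. This completes the proof of Theorem \ref{t1}.

\subsection{Generic data in the energy space}
Let $m\ge1$ be an integer and $T>0$ a rational number. Let $\mathcal F_{m,T}$ be the set of $u_0\in H^{1/2}$ from which there emanate two solutions $u,v$ on $[0,T]$ with
$$
\|u\|_{L^\infty H^{1/2}}\le m,\qquad\|v\|_{L^\infty H^{1/2}}\le m,\qquad\|u-v\|_{L^\infty H^{1/2}}\ge1/m .
$$
This set is closed by (A). By (B) and Proposition \ref{diff}, it does not meet $H^s$ for any $s>5/9$. The complement $\mathcal G$ of the union of these sets is therefore a dense $G_\delta$ set. Uniqueness holds for all data in $\mathcal G$, and together with (A) it gives the convergence statement. This proves Theorem \ref{t2}(ii).

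\section{Proof of Theorem \ref{t3}}
Three waves of frequency about $M$ produce in $f'(u)$ a potential that travels at the group velocity of a much higher frequency $N$. This potential traps a wave packet in a narrow well. The concentration makes the phase of the packet very sensitive to its amplitude.

\subsection{Reduction to approximate solutions}
Suppose that the theorem fails for some $r,T,C$. Decreasing $r$, we may assume that all smooth solutions with data in the ball are global. Choose a small constant $c$ with $f'''(c)\ne0$ and $f^{(4)}(c)\ne0$, and write $u=c+v(t,x+f'(c)t)$. After renaming $f$, we have
$$
f(0)=f'(0)=0,\qquad f'''(0)\ne0,\qquad f^{(4)}(0)\ne0 .
$$
The flow $S_t$ then satisfies \eqref{lip} for smooth mean-zero data in an open ball of $H^s$ centred at $0$.

Let $W$ be a smooth mean-zero function with values in this ball. Apply \eqref{lip} to the increments of $\tau\mapsto S_{t-\tau}W(\tau)$. For $t\le T$ this gives
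\begin{equation}\label{fan}
\|W(t)-S_tW(0)\|_{H^{-1/2}}\le C\int_0^t\|\Lc W-\p_xf(W)\|_{H^{-1/2}}\,d\tau .
\end{equation}

\subsection{The trapped wave}
Let $L\to\infty$ through even integers, and let $M$ be a multiple of $L$ with $L\sim M^{2/3-s_*}$. Set
$$
n_1=M,\qquad n_2=\lfloor\pi M\rfloor,\qquad n_3=n_1+n_2+L,\qquad N=\frac{n_3^2-n_1^2-n_2^2}{2L}.
$$
Then $N$ is an integer and $N\sim M^2/L\sim M^{4/3+s_*}$. The equation $3s_*^2+4s_*=3$ says that $N^{s_*}\sim M$. For a small fixed $\varepsilon>0$, take real amplitudes with $|A|=M^{-s_*+\varepsilon}$ and $B\sim M^{-1+\varepsilon}$.

Let $U=2A(\cos\theta_1+\cos\theta_2+\cos\theta_3)$ and expand
$$
f(U)=\sum_{j\in\Z^3}c_je^{ij\cdot\theta},\qquad f'(U)=\sum_{j\in\Z^3}d_je^{ij\cdot\theta}.
$$
These sums are finite. Their coefficients are real and invariant under permutations and sign changes of the entries of $j$. Set
$$
c_*=c_{(1,0,0)}/A,\qquad\theta_i=n_ix-(n_i^2-c_*n_i)t,\qquad j_*=(-1,-1,1).
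$$
Then $c_*$ and $d_0$ are $O(A^2)$, and $d:=d_{j_*}=f^{(4)}(0)A^3+O(A^4)$. We choose the sign of $A$ so that $d>0$. Note that
$$
j_*\cdot\theta=Ly,\qquad y=x-(2N-c_*)t .
$$
Define
$$
h=(NdL^2)^{-1/4},\qquad\kappa=Lh,\qquad g=\frac{Nf'''(0)B^2}{2h},\qquad\eta=gh^2 .
$$
Then $\kappa\sim M^{-3\varepsilon/4}\to0$, $|g|\sim M^{11\varepsilon/4}\to\infty$ and $\eta\to0$.

On the real line consider $H_\kappa=-\p_z^2+2\kappa^{-2}(1-\cos\kappa z)$ and $H_0=-\p_z^2+z^2$. Let $e_0$ be the normalized Gaussian ground state of $H_0$. The operator $H_0-1$ is invertible on Schwartz functions orthogonal to $e_0$. Expanding the cosine and solving order by order in $\kappa^2$, we find for any $J$ real quantities $e_\kappa=e_0+O(\kappa^2)$, in the Schwartz class, and $E_\kappa=1+O(\kappa^2)$ with
$$
\|(H_\kappa-E_\kappa)e_\kappa\|_{L^2}=O(\kappa^J).
$$
Fix $J$ so that $\kappa^J=o(|\eta|)$. Let $\gamma=\int e_0^4$, and let the real Schwartz function $\zeta$ solve $(H_0-1)\zeta=e_0^3-\gamma e_0$. Then $\Phi=e_\kappa+\eta\zeta$ satisfies
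$$
\|(H_\kappa-E_\kappa+\gamma\eta)\Phi-\eta\Phi^3\|_{L^2}=O(\kappa^J+|\eta|\kappa^2+\eta^2)=o(|\eta|).
$$

Periodize $Bh^{-1/2}\Phi(y/h)$ and discard its frequencies above $D=M^\varepsilon/h$. The errors so introduced are smaller than any power of $M$. We obtain a real trigonometric polynomial $\varphi$ with $\|\varphi\|_{L^2}\sim B$ and
\begin{equation}\label{prof}
-\varphi''-2Nd\cos(Ly)\varphi-\tfrac12Nf'''(0)\varphi^3=(E_*-\gamma g)\varphi+o(|g|B)\quad\hbox{in }L^2 .
\end{equation}
Here $E_*=h^{-2}E_\kappa-2Nd$ does not depend on $B$. Put
$$
\Psi=\varphi(y)e^{i(Nx-\nu t)},\qquad\nu=N^2-Nd_0+E_*-\gamma g,
$$
$$
\mathcal N=\bigl(d_0+2d\cos Ly+\tfrac12f'''(0)\varphi^2\bigr)\Psi .
$$
The norm $\|\Psi\|_{H^{-1/2}}$ is comparable to $\Theta=BN^{-1/2}$. We have
$$
\Lc\Psi=\bigl(c_*\varphi'+i(N^2-\nu)\varphi-i\varphi''\bigr)e^{i(Nx-\nu t)}.
$$
In $\Lc\Psi-\p_x\mathcal N$, the term $c_*\varphi'$ and the terms in which $\p_x$ falls on a function of $y$ are $O(A^2DB)=o(B)$ in $L^2$. The rest is controlled by \eqref{prof}. Hence
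\begin{equation}\label{main}
\|\Lc\Psi-\p_x\mathcal N\|_{H^{-1/2}}=o(|g|\Theta).
\end{equation}

\subsection{The remaining terms}
In this subsection we write $A$ for $|A|$ in upper bounds and omit factors $M^{O(\varepsilon)}$. Let $\|\cdot\|_{\mathcal A}$ be the $\ell^1$ norm of the Fourier coefficients. With these conventions,
$$
\|\Psi\|_{\mathcal A}\lesssim B':=BL^{1/2}\le A,\qquad NB'^2\sim1 .
$$
Set $W^0=U+\Psi+\bar\Psi$ and expand
$$
f(W^0)=\sum_{p,q}\frac{f^{(p+q)}(U)}{p!\,q!}\Psi^p\bar\Psi^q .
$$
This is a finite sum of exponentials $e^{i(\xi x-\tau t)}$. When $\omega(\xi)\ne\tau$, such a term is removed by a correction $w$ that solves $\Lc w=\p_x(\hbox{term})$. The correction is the term multiplied by $\xi/(\omega(\xi)-\tau)$.

With $J_1=j_1+j_3$ and $J_2=j_2+j_3$, the phase $j\cdot\theta$ has
$$
\xi_j=(J_1+\pi J_2)M+O(L),\qquad\tau_j=(J_1+2\pi j_3+\pi^2J_2)M^2+O(ML).
$$
Thus $|\xi_j|\sim M$ unless $j\in\Z j_*$. Since $\pi$ is transcendental, $|\omega(\xi_j)-\tau_j|\sim M^2$ unless $\pm j$ solves
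$$
J_1^2=J_1,\qquad J_2^2=J_2,\qquad J_1J_2=j_3 .
$$
The only solutions are $0$ and the three basis vectors. We can now list all the terms, up to conjugation. By the \emph{cost} of a term we mean the $H^{-1/2}$ norm of its $x$-derivative.

\begin{enumerate}
\item $p=q=0$. The terms where $\pm j$ is a basis vector cancel $\Lc U$, by the choice of $c_*$. The term $j=0$ is constant. The others give a correction of frequency $\lesssim M$ and $\mathcal A$-norm $\lesssim A^2/M$, independent of $B$.
\item $(p,q)=(1,0)$. The terms $j=0,\pm j_*$ belong to $\mathcal N$. The other multiples of $j_*$ cost $NA^6\Theta\sim M^{4/3-5s_*}\Theta$. For all other $j$ we have $\omega(\xi)-\tau=2N\xi_j+O(M^2)$, which has modulus $\sim NM$. They give a correction of frequency $\sim N$ and $L^2$ norm $\lesssim AB/M$.
\item $|p-q|\ge2$. Here $|\omega(\xi)-\tau|\sim N^2$. The correction has frequency $\sim N$ and $L^2$ norm $\lesssim BB'/N\le AB/M$.
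\item The term $f''(0)|\Psi|^2$. Its nonzero frequencies satisfy $|\xi|\lesssim D$ and $|\omega(\xi)-\tau|\sim N|\xi|$. The correction has $\mathcal A$-norm $\lesssim B'^2/N\sim N^{-2}$.
\item The other terms with $p=q\ge1$. They have frequency $\lesssim M$ and cost $M^{1/2}ABB'\sim M^{1/2-s_*}\Theta$.
\item The term $\frac12f'''(0)|\Psi|^2\Psi$ belongs to $\mathcal N$. The other terms with $|p-q|=1$ and $p+q\ge3$ cost $N^{1/2}ABB'^2\sim A\Theta$.
\end{enumerate}

Let $w_1$ be the sum of the corrections in 1 and 4, and $w_2$ the sum of those in 2 and 3, conjugates included. Both are real, have mean zero, and have $\mathcal A$-norm $\lesssim A^2/M$. Set $W=W^0+w_1+w_2$.

Each monomial of $f(W)-f(W^0)$ contains some $w_i$ and at least one more factor. The monomials that involve only $U$ and $w_1$ cost
$$
M^{-1/2}A^3\sim M^{7/6-5s_*/2}\Theta .
$$
The others have frequency $\lesssim N$ and $L^2$ norm $\lesssim A^2B/M$. So they cost $NA^2M^{-1}\Theta\sim M^{1/3-s_*}\Theta$.

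Since $s_*>1/2$, every cost above is a negative power of $M$ times $\Theta$. For $\varepsilon$ small, \eqref{main} therefore gives, uniformly in time,
\begin{equation}\label{res}
\|\Lc W-\p_xf(W)\|_{H^{-1/2}}=o(|g|\Theta).
\end{equation}
Moreover $\|W\|_{H^s}\lesssim M^sA+N^sB\to0$ for $\varepsilon$ small, because $s<s_*$. So \eqref{fan} applies to $W$.

\subsection{Conclusion}
Fix $0<\delta<1$. Construct $W_1$ and $W_2$ with the same $U$, and with
$$
B_1=M^{-1+\varepsilon},\qquad B_2=(1+\delta)B_1 .
$$
Then $g_2=(1+\delta)^2g_1$ and $\varphi_2=(1+\delta)\varphi_1+o(B_1)$ in $L^2$. The corrections that depend on $B$ are $o(\Theta)$ in $H^{-1/2}$. Hence
$$
\|W_2(0)-W_1(0)\|_{H^{-1/2}}\lesssim(\delta+o(1))\Theta .
$$
At the time $t=\pi/(\gamma|g_2-g_1|)$, which tends to $0$, the two packets have opposite phases. So
$$
\|W_2(t)-W_1(t)\|_{H^{-1/2}}\gtrsim\Theta .
$$
By \eqref{fan} and \eqref{res}, $\|W_i(t)-S_tW_i(0)\|_{H^{-1/2}}=o(\Theta)$ for $i=1,2$. Letting $M\to\infty$ in \eqref{lip} gives $1\lesssim C\delta$, with an implicit constant independent of $\delta$. This is false for small $\delta$, and Theorem \ref{t3} follows.

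\end{document}
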